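# The shape of expansion induced by a random network of lines with fast diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Fisher-KPP invasion in a plane crossed by infinitely many identical lines with fast diffusion. For stationary ergodic networks satisfying a moment condition, we prove that there is a deterministic convex expansion shape. We then compute this shape for Poisson networks in the limit of low intensity. The limit is not the one predicted by isolated lines: the rate at which individuals enter a line must be multiplied by an integer $k\ge2$, determined by the dimension of the set of directions. For isotropic networks $k=2$. Hence, whenever one line enhances propagation, every sufficiently sparse isotropic Poisson network spreads the population in all directions strictly faster than one line does along itself.

## 1. Introduction

The road-field model of Berestycki, Roquejoffre and Rossi [5] describes a population that reproduces and diffuses in a plane, the field, and that can also travel along a line, the road. It was motivated by invasions and epidemics that follow transportation networks. Here we consider the model on a whole network, that is, on a locally finite family $(\ell_i)$ of straight lines of $\mathbb R^2$. The density $v$ in the field and the densities $u_i$ on the roads satisfy

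$$
\begin{cases}
\partial_t u_i-D\,\partial_{ss}u_i=\nu v-\mu u_i & \text{on }\ell_i,\\[2pt]
\partial_t v-d\Delta v=f(v)+2\sum_i(\mu u_i-\nu v)\,\delta_{\ell_i} & \text{in }\mathbb R^2 .
\end{cases}
\tag{1.1}
$$

The constants $d,D,\mu,\nu$ are positive, $s$ is arclength, and $\delta_\ell$ is the length measure on $\ell$. Roads communicate only through the field. The factor 2 accounts for the two sides of a road: for one road and symmetric data, (1.1) is exactly the half-plane system of [5, 6]. We assume throughout that

$$f\in C^1([0,1]),\qquad f(0)=f(1)=0,\qquad 0<f(s)\le rs\ \text{ in }(0,1),\qquad r:=f'(0).$$

Initial data are compactly supported, with $0\le u_{i,0}\le\nu/\mu$, $0\le v_0\le1$ and $\int v_0>0$.

Without roads, the invasion speed is $c_K=2\sqrt{dr}$. With one road, it is shown in [5] that the invasion proceeds along the road at a speed $c_*\ge c_K$, with strict inequality exactly when $D>2d$. The speed in every other direction is computed in [6], and it never exceeds $c_*$. We write $c_*(\nu)$ to record the dependence on $\nu$.

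We ask what becomes of these results on a network. The basic random example is the isotropic Poisson line process of intensity $\lambda$. If $\lambda$ is small, its roads are typically far apart. They still join distant points by asymptotically straight routes [3]. One therefore expects the invaded region to be a disc growing at a speed close to $c_*(\nu)$. The region is indeed a disc, but its speed is different.

**Theorem 1.1.** *On the isotropic Poisson network of intensity $\lambda>0$, there is a deterministic $c(\lambda)\in(0,\infty)$ such that, almost surely, every solution satisfies*

$$\forall c>c(\lambda),\quad \lim_{t\to\infty}\sup_{|x|\ge ct}v(t,x)=0,\qquad\qquad \forall c<c(\lambda),\quad \lim_{t\to\infty}\inf_{|x|\le ct}v(t,x)=1 .$$

*Moreover,*

$$\lim_{\lambda\to0}c(\lambda)=c_*(2\nu),$$

*and $c_*(2\nu)>c_*(\nu)$ if $D>2d$.*

Section 2 contains the general statements and a discussion. In Section 3 we construct compactly supported subsolutions. They are used in Section 4 to obtain the expansion shape of a stationary network. The low intensity limit is computed in Section 5. It relies on a percolation estimate for Poisson lines, proved in Section 6. Section 7 deals with the properties of the limit shapes and with periodic networks. Two local estimates are proved in the appendix.

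## 2. Statement of results and discussion

### 2.1 The main results

Following [6], we call a compact set $\mathcal W$, equal to the closure of its interior, the *asymptotic expansion shape* of (1.1) if every solution satisfies, for all $\varepsilon>0$,

$$\lim_{t\to\infty}\ \sup\{v(t,x):\operatorname{dist}(x/t,\mathcal W)>\varepsilon\}=0,\tag{2.1}$$

$$\lim_{t\to\infty}\ \sup\{1-v(t,x):\operatorname{dist}(x/t,\mathbb R^2\setminus\mathcal W)>\varepsilon\}=0.\tag{2.2}$$

We first consider random networks under the following hypothesis.

**(H)** The network is stationary and ergodic under the translations of $\mathbb R^2$, and the number of roads meeting the unit disc has finite moments of all orders.

This covers periodic networks, after a uniform random shift, and the Poisson networks below.

The *linearised system* is (1.1) with $rv$ in place of $f(v)$. Let $\hat v^x$ be the field component of its solution with datum $v_0=\mathbf 1_{B_1(x)}$, $u_{i,0}=0$, and set

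$$G(t,x,y):=\operatorname*{ess\,inf}_{B_1(y)}\hat v^x(t,\cdot).$$

**Theorem 2.1 (Spreading).** *Assume (H). There is a deterministic convex function $L:\mathbb R^2\to\mathbb R$ such that, for each $\xi\in\mathbb R^2$,*

$$L(\xi)=-\lim_{n\to\infty}\frac1n\log G(n,0,n\xi)\qquad\text{almost surely and in }L^1 .$$

*The set $\mathcal W=\{L\le0\}$ is compact and convex, and $0$ is an interior point. Almost surely, $\mathcal W$ is the asymptotic expansion shape of (1.1).*

We now turn to Poisson networks. Let $\sigma$ be a symmetric probability measure on the unit circle, with support $\Theta$. We assume that it has dimension $\theta\in(0,1]$, in the sense that

$$C^{-1}\phi^\theta\le\sigma(B_\phi(e))\le C\phi^\theta\qquad\text{for } e\in\Theta,\ 0<\phi\le1.\tag{2.3}$$

The uniform measure on the circle, or on finitely many arcs, has $\theta=1$. Cantor measures give all the other values. The *Poisson network* consists of the lines $se^\perp+\mathbb Re$, where $(e,s)$ runs through a Poisson process of intensity $\lambda\,\sigma(de)\,ds$. The measure of the lines that meet two distant unit discs tends to zero with their distance. The network is therefore mixing, and (H) holds.

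For an integer $k\ge1$, define

$$h_k(\alpha):=\min_{b\ge0}\ \max\Big\{d(\alpha^2+b^2)+r,\ \ D\alpha^2-\frac{\mu\,db}{k\nu+db}\Big\},\tag{2.4}$$

$$H_k(p):=\max\Big\{d|p|^2+r,\ \max_{e\in\Theta}h_k(p\cdot e)\Big\},\qquad \mathcal W_k:=\{\xi:\ \xi\cdot p\le H_k(p)\ \text{ for all }p\in\mathbb R^2\}.$$

The following is the main result of the paper.

**Theorem 2.2 (Sparse Poisson networks).** *Assume (2.3), and let $\mathcal W(\lambda)$ be the expansion shape of the Poisson network of intensity $\lambda$. Then, in the Hausdorff distance,*

$$\lim_{\lambda\to0}\mathcal W(\lambda)=\mathcal W_k,\qquad\text{where}\quad k=1+\lfloor1/\theta\rfloor .$$

**Proposition 2.3 (The limit shapes).** *The radius of $\mathcal W_k$ in any direction $e\in\Theta$ is $c_*(k\nu)$. If $D\le2d$, then $\mathcal W_k=\overline B_{c_K}$ for all $k$. If $D>2d$, then $c_*(k\nu)$ is strictly increasing in $k$, and $\mathcal W_1\subsetneq\mathcal W_2\subsetneq\cdots$.*

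When $\sigma$ is uniform, $L$ is radial and $k=2$. Theorem 1.1 thus follows from these three statements.

Every $k\ge2$ occurs in Theorem 2.2, but $k=1$ does not. That value belongs to periodic networks.

**Theorem 2.4 (Sparse periodic networks).** *Consider a nonempty network of distinct lines, invariant under a lattice of $\mathbb R^2$, and let $\Theta$ be its set of directions. As $\lambda\to0$, the expansion shape of the network dilated by $1/\lambda$ converges to $\mathcal W_1$.*

### 2.2 Discussion and comments

Let us explain where the integer $k$ comes from. A *bundle* of $j$ roads running very close together acts as one road with entry rate $j\nu$. In a disc of radius $R$, the expected number of such bundles that stay together over a length $R$ is of order

$$\lambda^j R^{\,1-(j-1)\theta}.$$

This tends to zero as $R\to\infty$ exactly when $j>k$. In the isotropic case, pairs are critical: at every scale, one is present with probability of order $\lambda^2$. Since the expansion shape is deterministic, the invasion must be at least as fast as along any structure whose probability stays bounded below at all scales. This gives the lower bound on $\mathcal W(\lambda)$.

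The upper bound has two parts. A trace inequality shows that no arrangement of $k$ roads does better than $k$ coincident roads. One must then show that a path gains almost nothing by seeking out the places where more than $k$ roads come together. The small density of these places is not enough, since the same assertion is false for $k$ roads. The proof is a renormalisation argument in which distant regions may share roads.

The order of the limits matters: $t\to\infty$ comes first. The count above suggests that, in the isotropic case, the speed $c_*(2\nu)$ only appears when $\log t$ is at least of order $\lambda^{-2}$. We do not prove this, and we give no rate of convergence in $\lambda$.

The published spreading results that we know for road-field systems concern one or two roads. Periodic coefficients with one road are studied in [1, 12, 19], the boundary of a strip or cylinder in [18], and two roads bounding a cone in [8, 13]. The function $h_1$ encodes the algebraic system of [5, 6]. It is the road Hamiltonian of Henderson and Lam [13]. The symmetric variational structure that we use appears, for one road, in [4].

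In terms of the Legendre transform $L^*$, Theorem 2.1 says that the speed in the direction $e$ is $\inf_{p\cdot e>0}L^*(p)/(p\cdot e)$. This is a formula of Freidlin-Gärtner type [11]. For scalar equations with bounded random coefficients, see [17, 20]. Our proof of Theorem 2.1 follows the usual subadditive scheme. The additional difficulties are the singular coupling and the unbounded local density of roads. We handle the latter by moment bounds, as in stationary first passage percolation [7].

Two further tools are borrowed. The weighted estimate of Section 5.3 is Agmon's method [2]. The idea of carrying a bounded number of deterministic lines through a renormalisation comes from the work of Hilário, Sidoravicius and Teixeira on cylinder percolation [14].

## 3. Compactly supported subsolutions

### 3.1 Weak formulation and local estimates

Set $w_i=\mu u_i/\nu$, $U=(v,(w_i))$ and $m=2\nu/\mu$. For $\Phi=(\varphi,(\varphi_i))$, define

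$$\|\Phi\|^2=\int\varphi^2+m\sum_i\int_{\ell_i}\varphi_i^2,\qquad 
\mathcal E(\Phi)=d\int|\nabla\varphi|^2+\sum_i\int_{\ell_i}\big(mD\,\varphi_i'^2+2\nu(\varphi-\varphi_i)^2\big).$$

The form $\mathcal E$, on its maximal domain, is closed and Markovian. System (1.1) means that

$$\langle\partial_tU,\Phi\rangle+\mathcal E(U,\Phi)=\int f(v)\varphi$$

for all $\Phi$ in this domain. Standard variational theory gives a unique solution. Testing with the positive part of a difference gives the comparison principle. In particular $0\le U\le1$. The solution $\hat U^x$ of the linearised system with field component $\hat v^x$ satisfies $0\le\hat U^x\le e^{rt}$.

Inequalities are understood componentwise, and a function on the plane acts on all components by restriction. Repeated lines are allowed in this formulation.

For a bounded Lipschitz function $\chi$ on the plane,

$$\mathcal E(\Phi,\chi^2\Phi)=\mathcal E(\chi\Phi)-\Gamma_\chi(\Phi),\qquad 
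\Gamma_\chi(\Phi):=d\int|\nabla\chi|^2\varphi^2+mD\sum_i\int_{\ell_i}(\partial_s\chi)^2\varphi_i^2.\tag{3.1}$$

Hence, if $\psi$ is bounded and Lipschitz, $\Phi=e^\psi\hat U^x$ satisfies

$$\frac12\frac{d}{dt}\|\Phi\|^2=r\int\varphi^2+\Gamma_\psi(\Phi)-\mathcal E(\Phi).\tag{3.2}$$

Taking for $\psi$ truncations of linear functions, we get, for any network and any $p\in\mathbb R^2$,

$$G(t,0,z)\le C_p\exp\big((r+\max(d,D)|p|^2)t-p\cdot z\big).\tag{3.3}$$

We measure the density of roads around $x$ by

$$N(x):=1+\sup_{\rho\ge1}\rho^{-1}\#\{i:\ell_i\cap B_\rho(x)\ne\emptyset\}.$$

Note that $N(y)\le(1+|x-y|)N(x)$. The next lemma is proved in the appendix. Its constants do not depend on the network.

**Lemma 3.1.** *(i) Any nonnegative solution of (1.1), or of the linearised system, satisfies, for $t\ge0$ and $\rho\ge1$,*

$$U(t+1)\ge e^{-CN(x)\rho^2}\int_{B_\rho(x)}v(t)\qquad\text{in }B_\rho(x).$$

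*(ii) Solutions of (1.1) satisfy $|v(t,x)-v(t,y)|\le CN(x)|x-y|^{1/2}$ for $t\ge1$ and $|x-y|\le1$.*

By comparison and by (i),

$$G(t+t',x,z)\ge G(t,x,y)\,G(t',y,z),\qquad 
G(t+1,x,z)\ge e^{-CN(y)(1+|y-z|)^2}\int_{B_1(y)}\hat v^x(t).\tag{3.4}$$

In particular, $-\log G(1,y,z)\le CN(y)(1+|y-z|)^2$.

### 3.2 The subsolutions

Fix $\varepsilon_0\in(0,1)$ such that $f(s)\ge rs/2$ on $[0,\varepsilon_0]$. Given $x$, write $N=N(x)$ and $\rho(x)=C_0N$. Let $\Lambda$ be the maximum of

$$\Big(\frac r2\int\varphi^2-\mathcal E(\Phi)\Big)\Big/\|\Phi\|^2$$

among the $\Phi$ vanishing outside $B_{\rho(x)}(x)$.

The roads have total length at most $2N\rho(x)^2$ in this disc. The test function with all components equal to $(1-|\cdot-x|/\rho(x))_+$ therefore has $\mathcal E(\Phi)\le CN$ and $\|\Phi\|^2\le CN\rho(x)^2$. For $C_0$ large, this gives

$$\Lambda\ge\frac1{CN}.$$

Take a nonnegative maximiser $\Phi$. Its road components are bounded, being $H^1$ functions on finitely many segments. Its field component is then bounded too, because $-d\Delta\varphi\le r\varphi/2+2\nu\sum\varphi_i\delta_{\ell_i}$. The equation $(\Lambda+\mu)\varphi_i-D\varphi_i''=\mu\varphi$ shows that $\varphi_i\le\sup\varphi$. We normalise by $\sup\varphi=\varepsilon_0$ and call the result $g_x$.

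For $0<\kappa\le1$, the function $\min(1,\kappa e^{\Lambda t})g_x$ is a subsolution of (1.1) in the disc, vanishing on its boundary. We say that $x$ is *invaded* at time $t\ge1$ if $U(t)\ge g_x$. An invaded point remains invaded.

**Lemma 3.2.** *Let $N=N(x)$.*

*(i) If $x$ is invaded at time $t$, then $v(t)\ge\varepsilon_0/2$ on a disc of radius $1/(CN^4)$ contained in $B_{\rho(x)+1}(x)$, and $v(t+1)\ge e^{-CN^3}$ in $B_3(x)$.*

*(ii) If $\int_{B_1(x)}v(t)\ge\kappa$ with $0<\kappa\le1$, then $x$ is invaded at time $t+CN(N^3+|\log\kappa|)$.*

*Proof.* In (i), $v(t,y)\ge\varepsilon_0$ at some $y\in\overline B_{\rho(x)}(x)$, and $N(y)\le CN^2$. Apply part (ii) and then part (i) of Lemma 3.1. In (ii), Lemma 3.1 gives $U(t+1)\ge\kappa e^{-CN^3}g_x$, and we compare with the growing subsolution. ∎

**Lemma 3.3.** *Under (H), $N(0)$ has finite moments of all orders, and the following hold almost surely.*

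*(i) $\sup_{B_R}N=R^{o(1)}$ as $R\to\infty$.*

*(ii) For $R$ large and $x,y\in B_R$, if $x$ is invaded at time $t$, then $y$ is invaded at time $t+CR^{2/3}(1+|x-y|)^{1/3}$.*

*Proof.* Let $n(z)$ be the number of roads meeting $B_1(z)$. For $\rho\ge1$, at most $C\rho^{-1}\int_{B_{2\rho}}n$ roads meet $B_\rho$. So $N(0)-1$ is bounded by a multiple of the ergodic maximal function of $n$. Wiener's maximal theorem [15] gives the moments, and (i) follows from the Borel-Cantelli lemma.

By Lemma 3.2, invasion passes from $z$ to any point of $B_2(z)$ in time $CN(z)^4$. It is thus enough to treat $x,y\in\mathbb Z^2$. Let $T(y)$ be the least value of $\sum_{j<n}N(z_j)^4$ over the lattice paths $x=z_0,\dots,z_n=y$. The piecewise affine interpolation of $T$ vanishes at $x$ and has gradient at most $CN^4$. By the ergodic theorem, $\|\nabla T\|_{L^3(B_{2R})}\le CR^{2/3}$ for $R$ large. Morrey's inequality yields (ii). ∎

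**Lemma 3.4.** *Under (H), almost surely, the following holds for all $\delta,\eta\in(0,1)$ and $A>0$, and for $t$ large. If $|z|\le At$ and all points of $B_{\delta t}(z)$ are invaded at time $(1-\delta)t$, then $v(t,z)\ge1-\eta$.*

*Proof.* Let $\tau\in[(1-\delta)t,t]$ and $O_\tau=\{v(\tau)\ge\varepsilon_0/2\}$. By Lemmas 3.2 and 3.3, we can cover $B_{\delta t/2}(z)$ by squares of a grid of side $t^{o(1)}$, each containing a disc of radius $t^{-o(1)}$ included in $O_\tau$.

Apply Poincaré's inequality in these squares. On the roads, use $\varphi_i^2\le2(\varphi-\varphi_i)^2+2\varphi^2$ and the trace inequality in unit squares, each of which meets $t^{o(1)}$ roads. For $\Phi$ vanishing outside $B_{\delta t/2}(z)$, we obtain

$$\|\Phi\|^2\le t^{o(1)}\Big(\mathcal E(\Phi)+\int_{O_\tau}\varphi^2\Big).\tag{3.5}$$

Let $Z=(1-\eta/2-U)_+$, with field component $\zeta$, and let $\chi=(e^{-|\cdot-z|/\sqrt t}-e^{-\delta\sqrt t/2})_+$. We have $\mathcal E(U,\chi^2Z)\le-\mathcal E(Z,\chi^2Z)$, and $f(v)\zeta\ge\zeta^2/C$ in $O_\tau$. Testing the equation with $\chi^2Z$ and using (3.1), we find

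$$\frac12\frac d{d\tau}\|\chi Z\|^2\le-\mathcal E(\chi Z)-\frac1C\int_{O_\tau}\chi^2\zeta^2+\Gamma_\chi(Z).$$

Moreover $\Gamma_\chi(Z)\le Ct^{-1}\|\chi Z\|^2+t^2e^{-\delta\sqrt t}$. By (3.5) and Gronwall's lemma, $\|\chi Z(t)\|^2\le1/t$ for $t$ large.

If $v(t,z)<1-\eta$, Lemma 3.1(ii) would give $\zeta\ge\eta/4$ on a disc of radius $t^{-o(1)}$ centred at $z$. This is a contradiction. ∎

## 4. Proof of the spreading property

In this section we prove Theorem 2.1.

### 4.1 The function $L$

By (3.4), the variables $-\log G(n-j,j\xi,n\xi)$, $0\le j<n$, form a stationary, integrable, subadditive family. They are bounded below by $-r(n-j)$. Kingman's theorem [15] gives the limit $L(\xi)$, almost surely and in $L^1$. For any $z$,

$$G(n+2,z,z+(n+2)\xi)\ge G(1,z,0)\,G(n,0,n\xi)\,G(1,n\xi,z+(n+2)\xi),$$

and the last factor is at least $e^{-o(n)}$. So a translation of the network cannot increase the limit. It preserves its law, and hence leaves it unchanged. By ergodicity $L(\xi)$ is deterministic, and

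$$L(\xi)=\inf_n\frac1n\,\mathbb E\big[-\log G(n,0,n\xi)\big].\tag{4.1}$$

Taking expectations in (3.4) shows that $L$ is midpoint convex and locally bounded, hence convex. By (3.3),

$$L(\xi)\ge\frac{|\xi|^2}{4\max(d,D)}-r.\tag{4.2}$$

Finally, $\hat U^0(1)$ lies above a positive multiple of $g_0$, and $e^{\Lambda t}g_0$ is a subsolution of the linearised system. Thus $L(0)<0$. It follows that $\mathcal W$ is compact and convex, with interior $\{L<0\}\ni0$.

### 4.2 The upper bound

*Proof of (2.1).* Suppose that $v(t_j,z_j)\ge\eta>0$, with $t_j\to\infty$ and $\operatorname{dist}(z_j/t_j,\mathcal W)>\varepsilon$. Put $R_j=|z_j|$. Along a subsequence, $z_j/R_j\to e$, and there is $c>0$ such that

$$L(ce)>0,\qquad c<\liminf R_j/t_j .$$

By Lemmas 3.1-3.3, $z_j$ is invaded at time $t_j+o(R_j)$. Let $n_j=\lfloor R_j/c\rfloor$. If $\xi\in\mathbb Q^2$ is close enough to $ce$, then $L(\xi)>0$, and Lemma 3.3(ii) shows that $n_j\xi$ is invaded at time $n_j-2$ for $j$ large. Hence $v(n_j-1)\ge e^{-o(n_j)}$ in $B_1(n_j\xi)$.

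On the other hand, $U(0)\le C\hat U^0(1)$ by Lemma 3.1. The KPP condition then gives $U(t)\le C\hat U^0(t+1)$ for all $t$. Therefore $G(n_j,0,n_j\xi)\ge e^{-o(n_j)}$, which contradicts $L(\xi)>0$. ∎

### 4.3 The lower bound

*Proof of (2.2).* **Step 1.** *If $\xi\in\mathbb Q^2$ and $L(\xi)<0$, then $t\xi$ is invaded at time $t+o(t)$.*

Fix $0<\eta<-L(\xi)$. For an integer $\tau\ge1$, set

$$X_j=\log G(\tau,j\tau\xi,(j+1)\tau\xi)-\eta\tau,\qquad Y_n=\sum_{j<n}X_j .$$

By Birkhoff's theorem, $Y_n/(n\tau)$ converges to a conditional expectation of $X_0/\tau$. As $\tau\to\infty$, this limit tends in $L^1$ to $-L(\xi)-\eta>0$. For almost every network we can therefore fix $\tau$ such that $\lim Y_n/n>0$.

Choose $\varepsilon_1>0$ such that $f(s)\ge(r-\eta)s$ on $[0,\varepsilon_1e^{r\tau}]\subset[0,1]$. For $\kappa\le\varepsilon_1$, the function $\kappa e^{-\eta t}\hat U^x(t)$ is a subsolution of (1.1) on $[0,\tau]$. So the numbers

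$$\kappa_n=\min\Big(\varepsilon_1,\ \inf_{B_1(n\tau\xi)}v(1+n\tau)\Big)$$

satisfy $\kappa_0>0$ and $\kappa_{n+1}\ge\min(\varepsilon_1,\kappa_ne^{X_n})$. Consequently

$$\log\kappa_n\ge\log\kappa_0+\min_{j\le n}(Y_n-Y_j)\ge-o(n).$$

The averages of $N(n\tau\xi)$ also converge. Hence $N(n\tau\xi)$ is bounded along an increasing sequence of integers whose consecutive ratios tend to 1. Along this sequence, Lemma 3.2(ii) shows that $n\tau\xi$ is invaded at time $n\tau+o(n)$. Lemma 3.3(ii) completes the step.

**Step 2.** *Conclusion.*

Let $K$ be a compact subset of $\{L<0\}$. Take $\delta>0$ so small that the set $K'=(K+\overline B_\delta)/(1-2\delta)$ is still contained in $\{L<0\}$. Apply Step 1, at time $(1-2\delta)t$, to a sufficiently fine finite rational net of $K'$. By Lemma 3.3(ii), all points of $t(K+B_\delta)$ are invaded at time $(1-\delta)t$ when $t$ is large. Lemma 3.4 then shows that $v(t)\to1$ uniformly in $tK$. ∎

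## 5. Sparse Poisson networks

In Sections 5 and 6 we take $\lambda\le1$ and $k=1+\lfloor1/\theta\rfloor$, so that

$$(k-1)\theta\le1<k\theta.\tag{5.1}$$

Let $L_\lambda$ be the function given by Theorem 2.1. We prove that

$$\lim_{\lambda\to0}L_\lambda(\xi)=H_k^*(\xi):=\sup_p\big(p\cdot\xi-H_k(p)\big)\qquad\text{for all }\xi.\tag{5.2}$$

This implies Theorem 2.2. Indeed, the convergence is then locally uniform by convexity. The sets $\{L_\lambda\le0\}$ are uniformly bounded by (4.2), and $H_k^*(0)=-r<0$. So these sets converge to $\{H_k^*\le0\}=\mathcal W_k$.

### 5.1 Propagation along a bundle

Let $G_j$ be the function $G$ for the network made of $j$ copies of a line $\mathbb Re$, $|e|=1$. The case $j=0$ is the empty network. By subadditivity,

$$J(c):=-\lim_{n\to\infty}\frac1n\log G_k(n,0,nce)$$

exists, and $G_k(n,0,nce)\le e^{-nJ(c)}$ for all $n\ge1$. By (3.3), the convex function $J^*(\alpha)=\sup_c(\alpha c-J(c))$ is finite, hence continuous.

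**Lemma 5.1.** *If $D\alpha^2>d\alpha^2+r$, then $J^*(\alpha)\ge h_k(\alpha)$.*

*Proof.* Take $e=(1,0)$. The $k$ road components of $\hat U^0$ are equal. Multiply $\hat U^0$ by $e^{\alpha x_1}$ and integrate in $x_1$, which is allowed by (3.2). We get a solution $(V(t,y),W(t))$ of

$$V_t=dV_{yy}+(d\alpha^2+r)V+2k\nu(W-V)\delta_0,\qquad W'=D\alpha^2W+\mu(V(t,0)-W).$$

This problem preserves order and is self-adjoint for the norm $(\int V^2+kmW^2)^{1/2}$.

Under our assumption, the two expressions in (2.4) are equal at the minimiser $b$, and $b>0$. Therefore $(e^{-b|y|},\,1+db/(k\nu))$ is an eigenfunction, with eigenvalue $h_k(\alpha)$. Since $V(0,\cdot)\ge C^{-1}\mathbf 1_{|y|<1/2}$, the spectral theorem gives

$$\int_{|y|<1/2}V(n-1,y)\,dy\ge C^{-1}e^{nh_k(\alpha)}.$$

By (3.4), for any $\delta>0$, the left-hand side is at most

$$C\int_{\mathbb R}e^{\alpha s}G_k(n,0,se)\,ds\le\frac C\delta\exp\big(n\max_\pm J^*(\alpha\pm\delta)\big).$$

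Let $n\to\infty$, then $\delta\to0$. ∎

**Lemma 5.2.** *Let $j\in\{0,k\}$, $\tau\ge1$ and $z\in\mathbb R^2$. There is $\varepsilon>0$ with the following property. If exactly $j$ roads meet $B_{1/\varepsilon}$, and each of them passes within distance $\varepsilon$ of both $0$ and $e$, then*

$$\int_{B_1(z)}\hat v^0(\tau)\ge G_j(\tau,0,z).$$

*Proof.* Consider a sequence of such networks with $\varepsilon\to0$. On $[0,\tau]$, the field components and the $j$ road components are bounded in $L^\infty_tL^2\cap L^2_tH^1$. On bounded sets, the traces of the field component on these roads and on $\mathbb Re$ differ in $L^2$ by $o(1)\|\nabla\hat v^0\|_{L^2}$.

We can thus pass to the limit in the weak formulation with smooth compactly supported test functions. By uniqueness, the limit is the solution for $j$ copies of $\mathbb Re$. The equation gives equicontinuity in time against such test functions, so the field components converge weakly in $L^2$ at time $\tau$. The integrals therefore tend to a limit that is at least $\pi G_j(\tau,0,z)>G_j(\tau,0,z)$. ∎

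### 5.2 The lower bound on the shape

**Proposition 5.3.** *The function $\overline L:=\limsup_{\lambda\to0}L_\lambda$ satisfies $\overline L\le H_k^*$.*

*Proof.* Fix a velocity $\xi$ and an integer $\tau\ge1$. Let $\varepsilon$ be given by Lemma 5.2 with $z=\tau\xi$. Let $A_x$ be the event that the hypothesis of that lemma fails for the network seen from $x$. By (3.4),

$$-\log G(\tau+1,x,x+(\tau+1)\xi)\le-\log G_j(\tau,0,\tau\xi)+CN(x+\tau\xi)+C_\tau N(x)\mathbf 1_{A_x}.\tag{5.3}$$

On $A_x$ we have simply used $\tau+1$ steps of unit duration. In this proof $C$ may depend on $|\xi|$, but not on $\tau$, $\lambda$, or the parameters $\delta$, $t$ below. The moments of $N$ are bounded uniformly in $\lambda\le1$.

**Step 1.** *$\overline L(\xi)\le|\xi|^2/(4d)-r$.*

Take $j=0$, so that $\mathbb P(A_0)\le2\lambda/\varepsilon$. By (4.1), (5.3) and the Cauchy-Schwarz inequality,

$$(\tau+1)\overline L(\xi)\le-\log G_0(\tau,0,\tau\xi)+C.$$

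The function $G_0$ is given by the heat kernel, and we let $\tau\to\infty$.

**Step 2.** *Long bundles exist with a probability that is bounded below.*

Let $e\in\Theta$, $c\in\mathbb R$ and $\delta\in(0,1)$, and take $j=k$, $\xi=ce$. For $n$ large put

$$t'=n(\tau+1),\qquad t=t'+2\lceil\delta t'\rceil,$$

and let $\varepsilon'$ be a small multiple of $\varepsilon/(1+|c|)$.

By (2.3), there are disjoint arcs of radius $\varepsilon'/t$, centred at points of $\Theta\cap B_\delta(e)$, whose number is of order $t^\theta$. Take also $\lfloor\delta t/\varepsilon'\rfloor$ disjoint intervals of length $\varepsilon'$ in $[0,\delta t]$. Call *cell* the product of one of the arcs by one of the intervals.

As $t\to\infty$ with the other parameters fixed, the number of cells is of order $t^{1+\theta}$, and each has measure of order $t^{-\theta}$. Independently of the others, each cell contains at least $k$ roads with probability of order $t^{-k\theta}$. Let $\Omega_t$ be the event that some cell does. Since $1+\theta-k\theta\ge0$ by (5.1),

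$$\liminf_{t\to\infty}\mathbb P(\Omega_t)>0.\tag{5.4}$$

Order the cells, and condition on a given cell being the first to contain at least $k$ roads. The network then consists of $k$ roads of this cell, together with a family that is stochastically dominated by the original Poisson process. Indeed, a Poisson variable $X$ dominates both the law of $X$ given $X<k$ and the law of $X-k$ given $X\ge k$. In particular, the conditional moments of $N(x)$ are bounded uniformly.

**Step 3.** *$\overline L(ce)\le J(c)$.*

Keep this conditioning. Let $(e',s)$ be the centre of the cell, and set

$$x_i=se'^\perp+i(\tau+1)ce',\qquad0\le i\le n.$$

By the choice of $\varepsilon'$, the $k$ roads pass within $\varepsilon$ of all the points $x_i$ and $x_i+e'$. We apply (5.3) at $x_i$, with $e'$ in place of $e$. By rotation invariance, neither $\varepsilon$ nor the term in $G_k$ changes. The event $A_{x_i}$ requires another road to meet $B_{1/\varepsilon}(x_i)$, so its conditional probability is at most $2\lambda/\varepsilon$.

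We also have $|x_0|+|x_n-tce|\le C\delta t$. We join $0$ to $x_0$, and $x_n$ to $tce$, each by $\lceil\delta t'\rceil$ steps of unit duration and of length at most $C$. By (3.4), after averaging over the cell,

$$\mathbb E\big[-\log G(t,0,tce)\,\big|\,\Omega_t\big]\le C\delta t+n\Big(-\log G_k(\tau,0,\tau ce)+C+C_\tau\sqrt{\lambda/\varepsilon}\Big).$$

Now $-t^{-1}\log G(t,0,tce)$ converges in $L^1$ to the *constant* $L_\lambda(ce)$. By (5.4), its conditional expectation has the same limit. We divide by $t$ and let, in this order, $t\to\infty$, $\delta\to0$, $\lambda\to0$ and $\tau\to\infty$. This proves the step.

**Step 4.** *Conclusion.*

The function $\overline L$ is convex and finite. Step 1 gives $\overline L^*(p)\ge d|p|^2+r$. Step 3 gives $\overline L^*(p)\ge J^*(p\cdot e)$ for $e\in\Theta$. When the hypothesis of Lemma 5.1 fails, $h_k(\alpha)=d\alpha^2+r$. Hence $\overline L^*\ge H_k$, and $\overline L=\overline L^{**}\le H_k^*$. ∎

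### 5.3 The upper bound on the shape

We first show that $k$ roads are most efficient when they coincide.

**Lemma 5.4.** *Let $h_k(\alpha)\le\omega$. If $\Phi$ is supported in a disc met by at most $k$ roads, then*

$$(d\alpha^2+r)\int\varphi^2+mD\alpha^2\sum_i\int_{\ell_i}\varphi_i^2\le\mathcal E(\Phi)+\omega\|\Phi\|^2 .$$

*Proof.* Let $b$ be the minimiser in (2.4). For any line $\ell$, integration along its normals gives $\int(|\nabla\varphi|^2+b^2\varphi^2)\ge2b\int_\ell\varphi^2$. Averaging over the roads, we get

$$d\int(|\nabla\varphi|^2+b^2\varphi^2)\ge\frac{2db}k\sum_i\int_{\ell_i}\varphi^2 .$$

On each road, minimisation with respect to $\varphi$ shows that

$$\frac{2db}k\varphi^2+2\nu(\varphi-\varphi_i)^2\ge m\,\frac{\mu\,db}{k\nu+db}\,\varphi_i^2 .$$

The lemma follows, because $\omega$ bounds both expressions in (2.4). ∎

The places where more roads come together are controlled by the next result, proved in Section 6. Call $x$ *$\rho$-crowded* if more than $k$ roads meet $B_\rho(x)$.

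**Proposition 5.5.** *For all $\rho\ge1$ and $\delta>0$, there is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, the following holds with probability tending to $1$ as $R\to\infty$. For every curve of length at most $R$ starting at $0$, the $\rho$-crowded points of the curve can be covered by open discs whose radii are at least $1$ and have sum at most $\delta R$.*

**Proposition 5.6.** *We have $\liminf_{\lambda\to0}L_\lambda\ge H_k^*$.*

*Proof.* Fix $p\ne0$ and set $\omega=H_k(p)>r$. Define

$$\beta=\sqrt{(\omega-r)/d},\qquad\alpha=\max\{\alpha':h_k(\alpha')\le\omega\},\qquad\alpha_0=\min\big(\alpha,\sqrt{\omega/D}\big).$$

Then $0<\alpha_0\le\alpha\le\beta$, $|p|\le\beta$, and $|p\cdot e|\le\alpha$ for all $e\in\Theta$. Given $\rho\ge1$, set

$$\iota(x)=\begin{cases}\beta&\text{if no road meets }B_\rho(x),\\ \alpha&\text{if between }1\text{ and }k\text{ roads meet }B_\rho(x),\\ \alpha_0&\text{otherwise.}\end{cases}$$

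Let $\psi(z)$ be the infimum of $\int\iota\,ds$ over the rectifiable curves from $0$ to $z$.

**Step 1.** *The weighted estimate.*

Let $\Phi$ be supported in a disc $B$ of radius $\rho/2$. We claim that

$$r\int\varphi^2+\Gamma_\psi(\Phi)-\mathcal E(\Phi)\le\omega\|\Phi\|^2 .$$

A road that meets $B$ meets $B_\rho(x)$ for every $x\in B$. There are three cases.

- If no road meets $B$, then $\psi$ is $\beta$-Lipschitz in $B$, and $d\beta^2+r=\omega$.
- If between $1$ and $k$ roads meet $B$, then $\psi$ is $\alpha$-Lipschitz in $B$, and Lemma 5.4 applies.
- Otherwise $\psi$ is $\alpha_0$-Lipschitz in $B$, and both $d\alpha_0^2+r$ and $D\alpha_0^2$ are at most $\omega$.

Take a partition of unity $\sum\chi_j^2=1$ subordinate to such discs, with $\sum|\nabla\chi_j|^2\le C\rho^{-2}$. By (3.1), the claim extends to all $\Phi$, with $\omega+C\rho^{-2}$ in place of $\omega$. It also holds for the truncations of $\psi$. From (3.2) we infer that

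$$G(t,0,z)\le C\exp\big((\omega+C\rho^{-2})t-\psi(z)\big).\tag{5.5}$$

**Step 2.** *A lower bound for $\psi$.*

Let $\delta\in(0,1)$ and $R=\beta|z|/\alpha_0$. Suppose that the conclusion of Proposition 5.5 holds with parameters $\rho'=\rho+\rho/\delta$ and $\delta'=\delta/\rho$.

A curve from $0$ to $z$ of length greater than $R$ has $\int\iota\,ds\ge\beta|z|\ge p\cdot z$. Consider a curve of length at most $R$, with its covering discs. Each time it reaches the closure of a disc not yet used, skip to its last point in that closed disc. The skipped displacements have total length at most $2\delta'R$. There remain at most $\delta'R+1$ nontrivial arcs, and they contain no $\rho'$-crowded point. Cut them into at most $2\delta R/\rho+1$ pieces of length at most $\rho/\delta$.

Each piece comes within $\rho$ of at most $k$ roads. On the piece we thus have $\iota\ge\alpha$, and $\iota=\beta$ outside at most $k$ strips of half-width $\rho$. Decompose the piece as before, going from the first to the last visit of each closed strip in turn. The displacement $\Delta$ between two points of one strip satisfies

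$$p\cdot\Delta\le\alpha|\Delta|+2\rho|p|.$$

On the other portions we use $p\cdot\Delta\le\beta|\Delta|$. So a piece with total displacement $\Delta$ has $\int\iota\,ds\ge p\cdot\Delta-2k\rho|p|$. Summing over the pieces, we obtain

$$\psi(z)\ge p\cdot z-C\delta|z|-C\rho,\tag{5.6}$$

with $C$ independent of $\rho$ and $\delta$.

**Step 3.** *Conclusion.*

For $\lambda$ small, (5.6) holds at $z=n\xi$ with probability tending to $1$ as $n\to\infty$. By (5.5),

$$L_\lambda(\xi)\ge p\cdot\xi-H_k(p)-C\rho^{-2}-C\delta|\xi| .$$

Let $\lambda\to0$, then $\delta\to0$ and $\rho\to\infty$. Finally take the supremum over $p\ne0$, which gives $H_k^*(\xi)$ by continuity of $H_k$. ∎

Propositions 5.3 and 5.6 give (5.2).

## 6. Crowded points along a curve

We prove Proposition 5.5. The crowded points are sorted into classes, according to how nearly parallel the roads around them are. Each class is treated by its own renormalisation.

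By (5.1), we can fix $\gamma>0$ such that

$$(2k+4)\gamma<k\theta-1\le\theta .$$

Fix a multiple $K$ of $4$ with $K\ge16/\gamma$, and integers

$$P>2(3K+k+1)/\gamma,\qquad M>(k+1)!\,(P+k)^{k+1},\qquad A\ge12(K+1)/\theta .$$

Set $n_{k+1}=2$ and $n_j=20(A+k)Pn_{j+1}^2$ for $j=k,\dots,0$. In this section $C$ depends only on these numbers and on (2.3). We shall take a large power of two $a_0$, with $a_0^\gamma\ge\rho$, and then a small $\lambda_0$. The letter $a$ denotes a power of two with $a\ge a_0$, and $\Pi$ denotes the Poisson network.

We use the Mecke formula [16], Turán's theorem, and the sunflower lemma [9]. Turán's theorem says that a graph with $n$ vertices and $E$ edges has an independent set of size at least $n^2/(n+2E)$. The sunflower lemma says that among more than $j!\,(q-1)^j$ distinct sets of size $j$, there are $q$ whose pairwise intersections all equal one set, the *kernel*. What remains of these $q$ sets are the *petals*.

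### 6.1 Classes of crowded points

For each $a$, let $S_0$ be the power of two in $[a^{1+2\gamma},2a^{1+2\gamma})$, and let $S_{i+1}=S_i^K$. The *squares of level $i$* are the half-open squares of the grid $S_i\mathbb Z^2$. For a square $Q$, let $\hat Q$ be the concentric square three times as wide.

Say that $x$ is *$a$-tight* if $B_{a^\gamma}(x)$ is met by $k+1$ roads whose pairwise angles are at most $1/a$.

Let $Q$ be a square of level 0. Call two lines *close* if their angle is at most $1/a$ and they meet a common disc $B_{a^\gamma}(x)$ with $x\in Q$. By (2.3), the lines close to a given line have measure at most

$$Ca^{-\theta}(a^\gamma+S_0/a)\le Ca^{2\gamma-\theta}\le a^{-\gamma}.\tag{6.1}$$

The expected number of $(k+1)$-tuples of pairwise close roads is therefore at most

$$CS_0\,a^{k(2\gamma-\theta)}\le a^{-\gamma}.\tag{6.2}$$

This also bounds the probability that $Q$ contains an $a$-tight point. By the Borel-Cantelli lemma, almost surely every point is $a$-tight for only finitely many $a$.

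The *class* of a $\rho$-crowded point is the largest $a>a_0$ for which it is $a$-tight. If there is no such $a$, its class is $a_0$.

An *$a$-knot at $x$* is a set of $k+1$ lines meeting $B_{a^\gamma}(x)$ whose largest pairwise angle exceeds $1/(2a)$. If $a>a_0$, we also require this angle to be at most $1/a$. A point of class $a$ is not $2a$-tight, so the roads form an $a$-knot at that point. The points at which a given set of lines is an $a$-knot lie in a disc of radius $Ca^{1+\gamma}$, centred at the crossing of two of the lines.

### 6.2 Bad squares

Fix $a$. A family of squares of level $i$ is *separated* if their mutual distances are at least $S_{i+1}^{1/2}$. A line *links* $Q$ and $Q'$ if it meets both $\hat Q$ and $\hat Q'$. Given a set of lines $\mathcal N$, we define the squares that are *bad for $\mathcal N$* by induction.

- A square of level 0 is bad if $\mathcal N$ contains $M$ distinct sets that are $a$-knots at points of the square.
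- A square of level $i+1$ is bad if it contains a separated family of $n_0$ bad squares of level $i$, no two of which are linked by more than $k$ lines of $\mathcal N$.

Whether $Q$ is bad depends only on the lines that meet $\hat Q$. Define

$$q_i:=\sup\ \mathbb P(Q\text{ is bad for }\Pi\cup\mathcal L),$$

where the supremum is over the squares $Q$ of level $i$ and the deterministic sets $\mathcal L$ of at most $k$ lines.

**Lemma 6.1.** *If $a_0$ is large and $\lambda\le\lambda_0(a_0)$, then $q_i\le S_i^{-3K}$ for all $a\ge a_0$ and all $i\ge0$.*

*Proof.* **Step 1.** *Level 0.*

A knot has $k+1$ lines, so it contains a line of $\Pi$. For $a=a_0$, this gives $q_0\le C\lambda S_0$, and we choose $\lambda_0$ accordingly.

Let $a>a_0$. Among $M$ knots there is a sunflower with $P+k$ nonempty petals. At least $P$ of the petals contain no line of $\mathcal L$.

If the kernel is empty, $\Pi$ contains $P$ disjoint knots. By (6.2) and the Mecke formula, this has probability at most $a^{-\gamma P}$. If the kernel is not empty, some line of $\Pi\cup\mathcal L$ meeting $\hat Q$ is close to $P$ other lines of $\Pi$. By (6.1), this has probability at most $CS_0a^{-\gamma P}$. Since $S_0\le a^2$, the choice of $P$ gives $q_0\le S_0^{-3K}$.

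**Step 2.** *Separated families have few links.*

Assume the estimate at level $i$ and write $S=S_{i+1}$, so that $q_i\le S^{-3}$. Fix $\mathcal L$ and a square $Q$ of level $i+1$.

Given a separated family of at most $n_0$ squares of level $i$, the lines linking two of its members have measure at most

$$CS_i\big(S_i/S^{1/2}\big)^\theta\le S^{-\theta/4}.\tag{6.3}$$

There are at most $S^{2n}$ families of $n$ squares in $Q$. Discard an event of probability at most

$$\sum_{n\ge1}S^{2n}S^{-\theta An/4}\le\tfrac12S^{-3K}.$$

Outside it, for every $n\le n_0$, each separated family of $n$ squares in $Q$ has at most $An$ linking lines in $\Pi$.

**Step 3.** *Extraction of a subfamily.*

Suppose in addition that $Q$ is bad for $\Pi\cup\mathcal L$. We claim that $Q$ contains a separated family of bad squares $Q_1,\dots,Q_P$, and that there is $\mathcal K\subset\Pi\cup\mathcal L$ with $\#\mathcal K\le k$, such that:

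(a) every line of $\mathcal K$ meets all the $\hat Q_l$;

(b) no line of $\mathcal L\setminus\mathcal K$ meets any $\hat Q_l$;

(c) no line of $\Pi\setminus\mathcal K$ links two of the $Q_l$.

Start with the family $\mathcal F_0$ of $n_0$ squares given by the definition, and with $\mathcal K_0=\emptyset$. Suppose we have a subfamily $\mathcal F_j$ of $n_j$ squares and a set $\mathcal K_j$ of $j$ lines, each meeting all the enlarged squares of $\mathcal F_j$. If another line of $\Pi\cup\mathcal L$ meets $n_{j+1}$ of these enlarged squares, add it to form $\mathcal K_{j+1}$, and let $\mathcal F_{j+1}$ consist of those $n_{j+1}$ squares.

No two squares of $\mathcal F_0$ are linked by $k+1$ lines, so the procedure stops at some $j\le k$. Set $\mathcal K=\mathcal K_j$. Every other line meets fewer than $n_{j+1}$ enlarged squares of $\mathcal F_j$.

Remove from $\mathcal F_j$ the squares whose enlargement is met by $\mathcal L\setminus\mathcal K$. At least $n_j-kn_{j+1}\ge n_j/2$ squares remain. Join two of them if a line of $\Pi\setminus\mathcal K$ links them. By Step 2, this graph has at most $An_jn_{j+1}^2/2$ edges. Turán's theorem gives an independent set of size at least $n_j/(8An_{j+1}^2)\ge P$. The claim is proved.

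**Step 4.** *Decoupling.*

Fix a separated family $Q_1,\dots,Q_P$. Let $\Pi_l$ consist of the lines of $\Pi$ that meet $\hat Q_l$ and no other enlarged square of the family. The $\Pi_l$ are independent. Under (a)-(c), the lines meeting $\hat Q_l$ are exactly those of $\Pi_l\cup\mathcal K$, so $Q_l$ is bad for $\Pi_l\cup\mathcal K$.

The event that no line of $\Pi$ links two squares of the family is independent of $\Pi_l$. By (6.3), it has probability at least $1/2$. On it, $\Pi_l$ contains all the lines of $\Pi$ that meet $\hat Q_l$. Hence, for any deterministic set $\mathcal K$ of at most $k$ lines,

$$\mathbb P(Q_l\text{ is bad for }\Pi_l\cup\mathcal K)\le2q_i .$$

We now sum over the families and over the choices of $\mathcal K\cap\mathcal L$, and we apply the Mecke formula to the lines of $\mathcal K\cap\Pi$. These lines meet $\hat Q$, so each ranges over a set of measure at most $CS$. This gives

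$$q_{i+1}\le\tfrac12S^{-3K}+S^{2P}(CS)^k(2S^{-3})^P\le S^{-3K},$$

because $P>3K+k+1$ and $S$ is large. ∎

### 6.3 The covering

*Proof of Proposition 5.5.* From now on, "bad" means bad for $\Pi$. Let $R$ be large. We first discard two events.

Consider the values of $a$ for which $S_0>R$. By (6.2), the probability that $\overline B_R$ contains a point of one of these classes is at most $C\sum a^{-\gamma}$, summed over these values. This tends to zero.

There are $O(\log R)$ other values of $a$. For each of them, let $I$ be the last level with $S_I\le R$. By Lemma 6.1, a bad square of level $I$ meets $\overline B_R$ with probability at most $CR^2S_{I+1}^{-3}\le C/R$. So, with probability tending to $1$, this happens for none of these values.

Now fix such an $a$, and a curve of length at most $R$ starting at $0$. For each point of class $a$ on the curve, there is a first level $i\le I$ at which its square $Q$ is not bad. We cover these points square by square.

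If $i=0$, there are fewer than $M$ knots at points of $Q$. The points of class $a$ in $Q$ are thus covered by $M$ discs of radius $Ca^{1+\gamma}$.

If $i\ge1$, consider the bad squares of level $i-1$ in $Q$ that contain a point of class $a$. Choose a maximal separated family among them. Suppose that two of its members were linked by $k+1$ roads. These roads would pass within $CS_{i-1}$ of a point $x$ of class $a$, and their pairwise angles would be at most $CS_{i-1}^{1-K/2}$. Then $x$ would be $a'$-tight with $a'=S_{i-1}^{K/4}>a$, contrary to the definition of its class.

Since $Q$ is not bad, the family must therefore have fewer than $n_0$ members. By maximality, the points under consideration are covered by $n_0$ discs of radius $2S_i^{1/2}$.

For $i\le I$, the curve meets at most $CR/S_i$ squares of level $i$. The sum of all the radii is thus at most

$$CR\sum_{a\ge a_0}\Big(a^{-\gamma}+\sum_{i\ge1}S_i^{-1/2}\Big)\le CRa_0^{-\gamma}.$$

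This is less than $\delta R$ if $a_0$ is large. ∎

The proof of Theorem 2.2 is complete.

## 7. Properties of the limit shapes and the periodic case

*Proof of Proposition 2.3.* By [5], see also [6, Section 3], $c_*(\nu)$ is the least $c>0$ for which the inequalities

$$c\alpha\ge d(\alpha^2+b^2)+r,\qquad c\alpha\ge D\alpha^2-\frac{\mu\,db}{\nu+db}$$

have a solution with $b>-\nu/d$. A negative $b$ can be replaced by $0$. Hence

$$c_*(k\nu)=\min_{\alpha>0}\frac{h_k(\alpha)}\alpha .$$

For $e\in\Theta$ we have $H_k(p)\ge h_k(p\cdot e)$, with equality when $p$ is parallel to $e$. This gives the radius of $\mathcal W_k$ in the direction $e$.

The inequality $H_k(p)\ge d|p|^2+r\ge c_K|p|$ shows that $\mathcal W_k\supset\overline B_{c_K}$. If $D\le2d$, then $H_k(p)=2r$ on the circle $|p|=\sqrt{r/d}$, and the reverse inclusion follows.

Let $D>2d$, and set $\alpha_1=\sqrt{r/(D-d)}<\sqrt{r/d}$. We have

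$$\frac{h_k(\alpha)}\alpha=d\alpha+\frac r\alpha+\frac{db^2}\alpha .$$

Here $b=0$ for $\alpha\le\alpha_1$. For $\alpha>\alpha_1$, $b$ is the positive root of

$$db^2+\frac{\mu\,db}{k\nu+db}=(D-d)\alpha^2-r .$$

The function $d\alpha+r/\alpha$ has negative derivative on $(0,\alpha_1]$, and $b=O(\alpha-\alpha_1)$ as $\alpha\downarrow\alpha_1$. The minimum of $h_k(\alpha)/\alpha$ is therefore attained at some $\alpha>\alpha_1$, for every $k$. For such $\alpha$, the root $b$ is strictly increasing in $k$. Hence $c_*((k+1)\nu)>c_*(k\nu)$. Since $H_k\le H_{k+1}$, the strict inclusions follow. ∎

*Proof of Theorem 2.4.* After a uniform random shift, the dilated network satisfies (H), and $N$ is bounded uniformly in $\lambda\le1$. There are finitely many directions. Distinct parallel roads, and distinct crossing points, are at distance at least $1/(C\lambda)$. We follow Section 5 with $k=1$. Two changes are needed.

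In Proposition 5.3, Step 2 and the conditioning are dropped. The points $x_i$ are taken on the road of direction $e$ nearest to the origin. For $\lambda$ small, the asymptotic proportion of indices $i$ such that another road meets $B_{1/\varepsilon}(x_i)$ is at most $C_{\tau,\varepsilon}\lambda$ when $c\ne0$. Summing (5.3) gives $\overline L(ce)\le J(c)$ for $c\neq0$. This extends to $c=0$, since both sides are finite convex functions of $c$.

Proposition 5.5 now has a direct proof. For $\lambda$ small, every point within $\rho$ of two roads is within $C\rho$ of a crossing. A curve of length $R$ comes that close to at most $C(1+\lambda R)$ crossings. This gives the required covering when $\lambda$ is small and $R$ is large. ∎

## Appendix: the local estimates

*Proof of Lemma 3.1.* Let $p_\tau$ be the kernel of $e^{\tau d\Delta}$.

(i) The reaction and the $w_i$ are nonnegative. So $v$ is a supersolution of

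$$\partial_tv-d\Delta v+2\nu\sum_iv\,\delta_{\ell_i}=0 .$$

By the Feynman-Kac formula for measure potentials [10, Section 6.1], the kernel of this equation is

$$p_\tau(y-z)\,\mathbf E\Big[\exp\Big(-2\nu\sum_i\mathsf l_i\Big)\Big].$$

The expectation refers to the Brownian bridge from $y$ to $z$ in time $\tau$, with diffusivity $d$, and $\mathsf l_i$ is its local time on $\ell_i$.

Let $\tau\in[1/2,1]$ and $y,z\in B_{\rho+1}(x)$. Integrating in time the Gaussian density of the normal coordinate, we find

$$\mathbf E\,\mathsf l_i\le C\exp\big(-\operatorname{dist}(\ell_i,[y,z])^2/C\big).$$

Thus $\sum_i\mathbf E\,\mathsf l_i\le CN(x)\rho$. By Jensen's inequality the kernel is at least $e^{-CN(x)\rho^2}$.

This gives the bound for $v(t+\tau)$ in $B_{\rho+1}(x)$, for all $\tau\in[1/2,1]$. The bound for $w_i(t+1)$ in $B_\rho(x)$ follows from Duhamel's formula for $\partial_tw_i-D\partial_{ss}w_i+\mu w_i=\mu v$.

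(ii) The bounded function $v$ solves the heat equation with a source bounded in absolute value by the measure $\mathfrak m=C(dz+\sum_i\delta_{\ell_i})$. For $\tau\le1$ we have $\int p_{2\tau}(x-z)\,\mathfrak m(dz)\le CN(x)\tau^{-1/2}$, and

$$|p_\tau(x-z)-p_\tau(y-z)|\le C|x-y|^{1/2}\tau^{-1/4}\big(p_{2\tau}(x-z)+p_{2\tau}(y-z)\big).$$

Since $\tau^{-3/4}$ is integrable at $0$, Duhamel's formula on $[t-1,t]$ gives the result. ∎

## References

[1] E. Affili, A Fisher-KPP model with a fast diffusion line in periodic media, arXiv:2009.14760.

[2] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[3] D. J. Aldous, W. S. Kendall, Short-length routes in low-cost networks via Poisson line patterns, *Adv. Appl. Probab.* 40 (2008).

[4] H. Berestycki, R. Ducasse, L. Rossi, Generalized principal eigenvalues for heterogeneous road-field systems, arXiv:1810.13180.

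[5] H. Berestycki, J.-M. Roquejoffre, L. Rossi, The influence of a line with fast diffusion on Fisher-KPP propagation, *J. Math. Biol.* 66 (2013).

[6] H. Berestycki, J.-M. Roquejoffre, L. Rossi, The shape of expansion induced by a line with fast diffusion in Fisher-KPP equations, *Comm. Math. Phys.* 343 (2016).

[7] D. Boivin, First passage percolation: the stationary case, *Probab. Theory Related Fields* 86 (1990).

[8] R. Ducasse, Influence of the geometry on a field-road model: the case of a conical field, arXiv:1705.01304.

[9] P. Erdős, R. Rado, Intersection theorems for systems of sets, *J. London Math. Soc.* 35 (1960).

[10] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[11] J. Gärtner, M. I. Freidlin, On the propagation of concentration waves in periodic and random media, *Soviet Math. Dokl.* 20 (1979).

[12] T. Giletti, L. Monsaingeon, M. Zhou, A KPP road-field system with spatially periodic exchange terms, *Nonlinear Anal.* 128 (2015).

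[13] C. Henderson, K.-Y. Lam, A Hamilton-Jacobi approach to road-field reaction-diffusion models, arXiv:2407.15760.

[14] M. R. Hilário, V. Sidoravicius, A. Teixeira, Cylinders' percolation in three dimensions, *Probab. Theory Related Fields* 163 (2015).

[15] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

[16] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[17] P.-L. Lions, P. E. Souganidis, Homogenization of "viscous" Hamilton-Jacobi equations in stationary ergodic media, *Comm. Partial Differential Equations* 30 (2005).

[18] L. Rossi, A. Tellini, E. Valdinoci, The effect on Fisher-KPP propagation in a cylinder with fast diffusion on the boundary, *SIAM J. Math. Anal.* 49 (2017).

[19] M. Zhang, Spreading speeds and pulsating fronts for a field-road model in a spatially periodic habitat, arXiv:2205.05332.

[20] A. Zlatoš, Homogenization for time-periodic KPP reactions, *Nonlinearity* 36 (2023).
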